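\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\haus}{\mathscr H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Per}{{\rm Per}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\RCD}{RCD}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
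\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Rectifiability of the reduced boundary under $L^1$ Hessian bounds]{Rectifiability of the reduced boundary for sets of finite perimeter under $L^1$ Hessian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bru\`e, Pasqualetto and Semola extended De Giorgi's theorem to $\RCD(K,N)$ spaces. We show that no curvature bound is needed. On a doubling space with a Poincar\'e inequality, it is enough that functions $f$ with bounded Laplacian have a locally integrable Hessian and satisfy the scale invariant $L^1$ estimate for $\nabla|\nabla f|^2$. Under these two assumptions we prove a Gauss--Green formula, uniqueness of tangents, rectifiability of the reduced boundary and a representation formula for the perimeter. Both assumptions are sharp: the theorem fails if $L^1$ is replaced by weak $L^1$ in either of them.
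\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
By De Giorgi's theorem \cite{DG55}, the perimeter measure of a set of finite perimeter in $\R^n$ is carried by an $(n-1)$-rectifiable set, at whose points the blow-up is a half-space. On doubling spaces with a Poincar\'e inequality (PI spaces), Ambrosio \cite{A02} showed that the perimeter is still a measure of codimension one. Rectifiability requires more structure. On $\RCD(K,N)$ spaces, Ambrosio, Bru\`e and Semola \cite{ABS} found a half-space among the tangents at almost every boundary point. Bru\`e, Pasqualetto and Semola then proved that the tangent is unique and that the reduced boundary is rectifiable \cite[Theorems 3.2 and 4.1]{BPS19}.

The later developments closest to our subject are the following.
\begin{itemize}
\item The reduced boundary has constant dimension \cite{BPS21}. The proof uses Deng's H\"older continuity of tangent cones along geodesics \cite{Deng}.
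\item Antonelli, Brena and Pasqualetto \cite{ABP}, also using \cite{Deng}, represented the perimeter in terms of $\haus^{n-1}$. They gave a second proof of rectifiability through Bate's criterion \cite{Bate}.
\item Limits of manifolds with a small Kato bound on the Ricci curvature \cite{CMT2}, and certain tamed spaces \cite{BRRT}, are bi-Lipschitz equivalent to $\RCD$ spaces. Rectifiability results can be transferred along such equivalences.
\end{itemize}
All these results go back to a lower Ricci bound. In \cite{BPS19} it enters through the Bakry--\'Emery inequality, the splitting theorem, and the Lipschitz and $L^2$ Hessian estimates for harmonic functions.

Our purpose is to replace the curvature bound by optimal integrability assumptions on second derivatives. We work on a PI space, and we ask that functions with bounded Laplacian satisfy
\begin{align}
&r\fint_{B_r(x)}\big|\nabla|\nabla f|^2\big|\d\mm\le C_0\qquad\text{if $r\le1$, and $|f|\le r$, $|\Delta f|\le 1/r$ on $B_{2r}(x)$},\tag{H1}\label{H1}\\
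&|\Hess f|\in L^1_\loc.\tag{H2}\label{H2}
\end{align}
The second condition carries no estimate, and the gradient of $f$ may be unbounded. Under these assumptions we prove a Gauss--Green formula (Theorem \ref{thm:GG}), uniqueness of tangents (Theorem \ref{thm:tan}), and rectifiability with a representation formula for the perimeter (Theorem \ref{thm:rect}). In neither assumption can $L^1$ be replaced by weak $L^1$ (Theorem \ref{thm:sharp}). The two counterexamples are smooth surfaces outside a closed null set, so the failure is visible only in codimension one.

Both assumptions follow from the Calder\'on--Zygmund inequality $\|\Hess f\|_2\le C(\|f\|_2+\|\Delta f\|_2)$, with any constant $C$. In that case the reduced boundary also has constant dimension (Theorem \ref{thm:CZ}). This contains the theorems of \cite{BPS19,BPS21} quoted above. It applies as well to limits of uniformly PI manifolds whose negative Ricci curvature is only form-bounded (Corollary \ref{cor:limits}).

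Let us describe the proof. At a typical boundary point we choose a maximal family $u_1,\dots,u_k$ of functions with bounded Laplacian and independent gradients, in the spirit of the good coordinates of \cite{BPS21}. Since the perimeter has codimension one, \eqref{H2} makes their Hessians vanish in the blow-up. A truncated stress-energy identity then shows that derivatives along the limit coordinates commute with the Laplacian. Hence the blow-up is a product $\R^k\times Z$. This replaces the splitting theorem \cite{G13}, whose proof also passes through such a commutation.

The main difficulty is to show that $Z$ is a point. Otherwise there is a function whose gradient is orthogonal to the $\nabla u_j$ in the blow-up, although by maximality it lies in their span on the boundary. This is not yet a contradiction, because a $W^{1,1}$ bound does not force traces to converge. We observe that the boundary averages of a tangential derivative behave like a martingale with small increments and bounded variation. Such a martingale is almost constant, so the tangential traces do converge. The normal derivative appears with a favourable sign in the Rellich identity, and this gives the contradiction.

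Two questions are not settled here. We do not know whether \eqref{H1} and \eqref{H2} alone force the dimension to be constant. Nor do we treat general ${\rm CD}(K,N)$ spaces; see \cite{Li} for the rectifiability of the ambient space in the non-collapsed case.

Section \ref{sec:pre} contains the preliminaries. Sections \ref{sec:GG}, \ref{sec:tan} and \ref{sec:rect} deal with the Gauss--Green formula, tangents and rectifiability. Section \ref{sec:CZ} is about $L^2$ Hessian bounds, and Section \ref{sec:sharp} gives the counterexamples.

\section{Preliminaries and notations}\label{sec:pre}
Constants denoted by $C$ may change from line to line. We fix a smooth nonincreasing function $\beta:[0,\infty)\to[0,1]$ with $\beta=1$ on $[0,1]$ and $\beta=0$ on $[2,\infty)$.

\subsection{Calculus tools}
A \emph{PI space} is a complete geodesic space $(X,\sfd)$, not a point, with a Borel measure $\mm$ that is positive and finite on balls and has the following property. For every $R$ there is $C$ such that
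\[
\mm(2B)\le C\mm(B),\qquad \int_B|f-f_B|\d\mm\le Cr\int_B\lip f\d\mm
\]
for all balls $B$ of radius $r\le R$ and all Lipschitz $f$. Here $f_B$ is the average of $f$. In geodesic spaces this is equivalent to the usual weak form of the Poincar\'e inequality. General references are \cite{BB,HKST}.

By \cite{Ch99}, $X$ has a measurable cotangent bundle of bounded dimension. As part of the data we fix a measurable scalar product on it such that $C^{-1}\lip f\le|\nabla f|\le C\lip f$ a.e. One always exists, and on infinitesimally Hilbertian spaces there is a canonical choice. We write $\Gamma(f,g)=\nabla f\cdot\nabla g$, and $G_u=(\Gamma(u_i,u_j))_{ij}$ for a vector valued map $u$. Lipschitz functions are dense in the Sobolev spaces $W^{1,p}$, $1\le p<\infty$, and the usual locality, Leibniz and chain rules hold. The discrete convolutions $f_\eps$ of $f\in L^1_\loc$ are locally Lipschitz, converge to $f$ in $L^1_\loc$, and satisfy
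\begin{equation}\label{eq:conv}
|\nabla f_\eps|(y)\le\frac C\eps\inf_{c\in\R}\fint_{B_{C\eps}(y)}|f-c|\d\mm .
\end{equation}

Let $\Delta$ be the generator of the Dirichlet form $\E(f,g)=\int\Gamma(f,g)\d\mm$, and let $R_\lambda=(\lambda-\Delta)^{-1}$. The intrinsic distance $\sfd_\E(x,y)=\sup\{f(x)-f(y):|\nabla f|\le1\}$ is geodesic and bi-Lipschitz equivalent to $\sfd$. On $X$ we may therefore assume $\sfd=\sfd_\E$. For $U$ open we set
\[
\D(U):=\{f\in W^{1,2}_\loc(U):\ \Delta f\in L^\infty_\loc(U)\}.
\]
We use freely the Caccioppoli, local boundedness, H\"older and Harnack estimates of \cite{BM,St}. By \cite{St} the heat kernel has total mass one and satisfies, for $t\le T$ and with $C$ depending on $T$,
\begin{equation}\label{eq:heat}
\frac{e^{-C\sfd^2(x,y)/t}}{C\mm(B_{\sqrt t}(x))}\le p_t(x,y),\qquad p_t(x,y)+t|\partial_tp_t(x,y)|\le\frac{Ce^{-\sfd^2(x,y)/Ct}}{\mm(B_{\sqrt t}(x))}.
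\end{equation}

Throughout, $E$ is a set of locally finite perimeter and $\Per_E$ is its perimeter measure, defined by relaxation. The coarea formula and the Poincar\'e inequality for BV functions hold \cite{Mi}.

\begin{theorem}\label{thm:fine}
Let $X$ be a PI space and $U\subset X$ be open.
\begin{itemize}
\item[(i)] For $\Per_E$-a.e.\ $x$ there is $\gamma>0$ such that every ball $B=B_r(x)$ with $r<\gamma$ satisfies
\begin{equation}\label{eq:dens}
\min\{\mm(B\cap E),\mm(B\setminus E)\}\ge\gamma\mm(B),\qquad \gamma\le\frac{r\Per_E(B)}{\mm(B)}\le\frac1\gamma .
\end{equation}
In particular the Lebesgue differentiation theorem holds for $\Per_E$.
\item[(ii)] If $g\in L^1_\loc(U)$, then $r\fint_{B_r(x)}|g|\d\mm\to0$ as $r\to0$ for $\Per_E$-a.e.\ $x\in U$.
\item[(iii)] If $f\in W^{1,1}_\loc(U)$, then $\Per_E$-a.e.\ $x\in U$ is a Lebesgue point of $f$ with respect to $\mm$.
\end{itemize}
\end{theorem}
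Part (i) is proved in \cite[Section 5]{A02}, together with the absolute continuity of $\Per_E$ with respect to the codimension one Hausdorff measure. Given this, (ii) is \cite[Lemma 1.11]{BPS19} and (iii) is \cite[Theorem 4.1]{KKST}; see \cite[Proposition 4.11]{BBL} for the local setting. We denote Lebesgue values by $f^*$.

\subsection{Hessians}
Suppose that $|\nabla f|^2\in W^{1,1}_\loc(U)$ for all open $U$ and all $f\in\D(U)$. By polarization, the usual formula
\[
2\Hess f(g,h):=\nabla\Gamma(f,g)\cdot\nabla h+\nabla\Gamma(f,h)\cdot\nabla g-\nabla\Gamma(g,h)\cdot\nabla f
\]
makes sense a.e. We let $|\Hess f|:U\to[0,\infty]$ be the a.e.\ least function such that $|\Hess f(g,h)|\le|\Hess f||\nabla g||\nabla h|$ a.e.\ in $V$, for all open $V\subset U$ and all $g,h\in\D(V)$. Note that
\begin{equation}\label{eq:Leib}
\nabla\Gamma(f,g)\cdot\nabla h=\Hess f(g,h)+\Hess g(f,h).
\end{equation}

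\begin{definition}
A PI space satisfies \eqref{H1} if $|\nabla f|^2\in W^{1,1}_\loc(U)$ for all $U$ and all $f\in\D(U)$, and the estimate \eqref{H1} holds for $f\in\D(B_{2r}(x))$ with $C_0$ independent of $x,r,f$. It satisfies \eqref{H2} if $|\Hess f|\in L^1_\loc(U)$ for all $U$ and all $f\in\D(U)$.
\end{definition}

\subsection{Stability and convergence results}
The next compactness theorem goes back to Kasue and to Kuwae--Shioya. A proof is in the appendix of \cite{CMT1}. The description of the limit uses \cite{Keith} and \cite[Theorem 2.2]{KZ}.

\begin{theorem}\label{thm:cpt}
Let $(X_i,\sfd_i,\mm_i,x_i)$ be pointed PI spaces with uniform constants, $\sfd_i=\sfd_{\E_i}$ and $\mm_i(B_1(x_i))=1$. A subsequence converges in the pointed measured Gromov--Hausdorff sense to a PI space $(Y,\varrho,\mu,y)$, and the forms $\E_i$ converge in the sense of Mosco to the form $\E$ of a scalar product on $Y$ as above. The constants of $Y$ depend only on those of the sequence.
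\end{theorem}

The distances $\varrho$ and $\sfd_\E$ are bi-Lipschitz equivalent but may differ. We realize the convergence in a proper metric space $W$, and use three notions of convergence for functions.
\begin{itemize}
\item $a_i\to a$ \emph{weakly} if $a_i\mm_i\to a\mu$ in duality with $C_c(W)$.
\item $a_i\to a$ \emph{strongly} if for every ball $B\subset W$ and $\eps>0$ there is $\tilde a\in C(W)$ such that $\int_B|a-\tilde a|\d\mu+\limsup_i\int_B|a_i-\tilde a|\d\mm_i<\eps$.
\item $f_i\to f$ \emph{in $\D$} if $f_i\in\D(B_{R_i}(x_i))$ with $R_i\to\infty$, $f_i\to f$ locally uniformly, and the $\Delta f_i$ are locally uniformly bounded.
\end{itemize}
Lipschitz functions of strongly convergent sequences converge strongly. The product of a uniformly bounded, strongly convergent sequence with a weakly convergent sequence bounded in $L^2_\loc$ converges weakly to the product of the limits. A sequence bounded in $W^{1,1}_\loc$ or in ${\rm BV}_\loc$ has a strongly convergent subsequence: take for $\tilde a$ a discrete convolution and use the Poincar\'e inequality.

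By the H\"older estimates, local uniform bounds on $|f_i|+|\Delta f_i|$ give a subsequence converging in $\D$. By Mosco convergence and \eqref{eq:heat}, $R^i_\lambda h\to R_\lambda h$ in $\D$ for every bounded $h\in C(W)$.

\begin{lemma}\label{lem:divcurl}
Let $f_i\to f$ and $g_i\to g$ in $\D$, and let $\varphi\in\Lip_c(W)$. Then $f\in\D(Y)$, and $\Delta f_i\to\Delta f$, $\Gamma(f_i,g_i)\to\Gamma(f,g)$ and $\Gamma(f_i,\varphi)\to\Gamma(f,\varphi)$ weakly.
\end{lemma}
\begin{proof}
Let $v\in\Lip_c(W)$. By \eqref{eq:heat}, $\lambda R^i_\lambda v\to v$ uniformly as $\lambda\to\infty$, at a rate independent of $i$. A diagonal argument gives a recovery sequence $v_i$ for $v$ with $\eps_i:=\sup|v_i-v|\to0$. Replacing $v_i$ by $\sign(v_i)(|v_i|-\eps_i)_+$, we may assume $\supp v_i\subset\supp v$.

If $w_i\to w$ locally uniformly with locally bounded energies, then $\E_i(w_i,v_i)\to\E(w,v)$. Indeed, one can cut off $w_i$, apply the liminf inequality to $v_i\pm\eps w_i$, and let $\eps\to0$. The choice $w_i=f_i$ gives the claims on $f$ and $\Delta f_i$. The choice $w_i=f_ig_i$ gives the next one, because $2\Gamma(f,g)=\Delta(fg)-f\Delta g-g\Delta f$. Finally, with $\psi_i=\lambda R^i_\lambda v$ we can now pass to the limit in
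\[
\int\psi_i\Gamma(f_i,\varphi)\d\mm_i=-\int\varphi\big(\psi_i\Delta f_i+\Gamma(f_i,\psi_i)\big)\d\mm_i .
\]
Letting $\lambda\to\infty$ proves the last claim.
\end{proof}

We write $X_{x,r}$ for the rescaled space $(X,\sfd/r,\mm/\mm(B_r(x)),x)$. A function $f$ on $X$ corresponds to $f/r$ on $X_{x,r}$. Limits of $X_{x_i,r_i}$ with $r_i\to0$ are PI with the same constants at all scales, so their bounded harmonic functions are constant. If $X$ satisfies \eqref{H1} and $f_i\to f$, $g_i\to g$ in $\D$ along such a sequence, a covering argument and Lemma \ref{lem:divcurl} show that
\begin{equation}\label{eq:strong}
\Gamma(f_i,g_i)\text{ is bounded in $W^{1,1}_\loc$ and converges strongly to }\Gamma(f,g).
\end{equation}
Moreover, if $s_i$ is bounded in $W^{1,1}(B)$, then along a subsequence
\begin{equation}\label{eq:pigeon}
\lim_{l\to\infty}\lim_{i\to\infty}\int_{B\cap\{2^l<s_i<2^{l+1}\}}|\nabla s_i|\d\mm_i=0 .
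\end{equation}
Indeed, we may assume that all the inner limits exist, and then they are summable in $l$.

\section{A Gauss--Green formula}\label{sec:GG}
In this section $X$ is a PI space satisfying \eqref{H1}.

\begin{definition}
An \emph{admissible field} on $U$ is a finite sum $b=\sum_ja_j\nabla f_j$, where $f_j\in\D(U)$, $a_j\in W^{1,1}_\loc(U)\cap L^\infty(U)$, and $a_j=0$ a.e.\ on $\{|\nabla f_j|^2>L\}$ for some $L$.
\end{definition}

\begin{theorem}\label{thm:GG}
To every $f\in\D(U)$ one can associate a function $\partial_\nu f$, defined $\Per_E$-a.e.\ in $U$, linear in $f$ and compatible with restrictions, so that the following hold.
\begin{itemize}
\item[(i)] If $b=\sum_ja_j\nabla f_j$ is admissible and the $a_j$ have compact support in $U$, then
\[
\int_E\dive b\d\mm=-\int\sum_ja_j^*\,\partial_\nu f_j\d\Per_E .
\]
\item[(ii)] If $u\in\D(U)^k$, then $\Per_E$-a.e.\ one has $|c\cdot\partial_\nu u|^2\le C\,c\cdot G_u^*c$ for all $c\in\R^k$.
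\item[(iii)] If $N$ is a Borel set and $\partial_\nu f=0$ $\Per_E$-a.e.\ on $N$ for every $f\in\D(X)$, then $\Per_E(N)=0$.
\end{itemize}
\end{theorem}

We need two lemmas. The first is a Leibniz rule. It requires a proof because $\nabla f$ may be unbounded.

\begin{lemma}\label{lem:div}
If $a\nabla f$ is admissible, then $\dive(a\nabla f)=a\Delta f+\nabla a\cdot\nabla f\in L^1_\loc$.
\end{lemma}
\begin{proof}
Multiplying $a$ by a test function, it suffices to show that $\int\nabla a\cdot\nabla f=-\int a\Delta f$ when $a$ has compact support. This identity holds for $a_\eps$. By \eqref{eq:conv} and the Poincar\'e inequality the gradients $\nabla a_\eps$ are equi-integrable, so they converge to $\nabla a$ weakly in $L^1$. Put $s=|\nabla f|^2$ and let $M>2L$. The integrals over $\{s\le M\}$ converge. If $s(y)>M$ and $a(z)\ne0$, then $s(y)\le2|s(y)-s(z)|$. Hence, for a compact neighbourhood $K$ of $\supp a$,
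\[
\int_{\{s>M\}}|\nabla a_\eps||\nabla f|\d\mm\le\frac{C\|a\|_\infty}{\eps\sqrt M}\int_K\fint_{B_{C\eps}(y)}|s(y)-s(z)|\d\mm(z)\d\mm(y).
\]
Since $s\in W^{1,1}_\loc$, the right-hand side is $O(M^{-1/2})$ uniformly in $\eps$. Let $\eps\to0$ and then $M\to\infty$.
\end{proof}

The second lemma says that admissible fields detect every set. It plays the role that the Bakry--\'Emery inequality has in \cite[Section 2]{BPS19}.

\begin{lemma}\label{lem:detect}
For every $\gamma>0$ there is $C$ with the following property. Let $B=B_r(x)$ with $r\le1$, and let $A$ be a Borel set with $\min\{\mm(B\cap A),\mm(B\setminus A)\}\ge\gamma\mm(B)$. Then there is an admissible field $b=a\nabla f$ on $X$ with $\supp a\subset B_{Cr}(x)$, $|b|\le C$ and $\int_A\dive b\d\mm\ge\mm(B)/r$.
\end{lemma}
\begin{proof}
Rescale so that $r=\mm(B)=1$, and let $f=R_1\chi_{B\setminus A}$. Then $0\le f\le1$, $|\Delta f|\le1$, and $\Delta f=f$ on $A$. By \eqref{eq:heat} there are $c,R>0$, depending only on $\gamma$ and the PI constants, such that $f\ge2c$ on $B$ and $f<c$ outside $B_R(x)$. Put $s=|\nabla f|^2$ and $a=(f-c)_+\beta(s/L)$. Since $\nabla(f-c)_+\cdot\nabla f\ge0$,
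\[
\int_A\dive(a\nabla f)\d\mm\ge2c^2\,\mm(A\cap B\cap\{s\le L\})-\frac C{\sqrt L}\int_{B_R(x)}|\nabla s|\d\mm .
\]
By the Caccioppoli inequality and \eqref{H1}, this is at least $c^2\gamma$ for some $L$ independent of $A$ and $B$. It remains to divide $a$ by $c^2\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GG}]
Let $b$ be admissible. By Theorem \ref{thm:fine}(iii), the bounded function $|b|$ has the Lebesgue value
\[
|b|^*=\Big(\sum_{i,j}a_i^*a_j^*\,\Gamma(f_i,f_j)^*\Big)^{1/2}
\]
at $\Per_E$-a.e.\ point. By \eqref{eq:conv}, $|\nabla(\chi_E)_\eps|(y)\le C\Per_E(B_{C\eps}(y))/\mm(B_\eps(y))$. For $\varphi\in\Lip_c(U)$, Fubini's theorem gives
\begin{align*}
\Big|\int_E\dive(\varphi b)\d\mm\Big|&=\lim_{\eps\to0}\Big|\int\varphi\, b\cdot\nabla(\chi_E)_\eps\d\mm\Big|\\
&\le C\limsup_{\eps\to0}\int\fint_{B_{C\eps}(x)}|\varphi b|\d\mm\d\Per_E(x)=C\int|\varphi||b|^*\d\Per_E .
\end{align*}
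So there is a function $\nu(b)$, linear in $b$, such that
\begin{equation}\label{eq:nu}
\int_E\dive(\varphi b)\d\mm=-\int\varphi\,\nu(b)\d\Per_E,\qquad|\nu(b)|\le C|b|^* .
\end{equation}
For $f\in\D(U)$ put $b_f^L=\beta(|\nabla f|^2/L)\nabla f$, and define $\partial_\nu f=\nu(b^L_f)$ on $\{\Gamma(f,f)^*<L\}$. By \eqref{eq:nu} this does not depend on $L$.

Applying \eqref{eq:nu} to $\sum_jc_jb^L_{u_j}$ with rational $c$ gives (ii), and (ii) implies linearity. Applying it to $b-\sum_jc_jb^L_{f_j}$ gives, a.e.\ and for all rational $c$,
\[
\Big|\nu(b)-\sum_jc_j\partial_\nu f_j\Big|\le C\sum_j|a_j^*-c_j|\sqrt{\Gamma(f_j,f_j)^*}.
\]
This proves (i).

In (iii), suppose $\Per_E(N)>0$. Take a $\Per_E$-density point $x$ of $N$ at which \eqref{eq:dens} holds. Lemma \ref{lem:detect} with $A=E$, together with (i) and \eqref{eq:nu}, yields
\[
\mm(B_r(x))/r\le C\Per_E(B_{Cr}(x)\setminus N)=o\big(\mm(B_r(x))/r\big),
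\]
a contradiction.
\end{proof}

\section{Uniqueness of tangents for sets of finite perimeter}\label{sec:tan}
In this section $X$ is a PI space satisfying \eqref{H1} and \eqref{H2}.

\begin{definition}[Reduced boundary]\label{def:red}
For $k\ge1$, let $\F_kE$ be the set of points $x$ that admit a neighbourhood $U$ and a map $u\in\D(U)^k$ with the following property. Every sequence $r_i\downarrow0$ has a subsequence along which:
\begin{itemize}
\item[(a)] $X_{x,r_i}$ converges to a space $Y$ as in Theorem \ref{thm:cpt};
\item[(b)] $(u-u(x))/r_i$ converges locally uniformly to an isometry $\pi$ of $(Y,\sfd_\E)$ onto $\R^k$, and $\pi_\#\mu$ is a multiple of $\Leb^k$;
\item[(c)] $\chi_E\to\chi_{\{\pi_k>0\}}$ strongly.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:tan}
The measure $\Per_E$ is concentrated on $\bigcup_{k=1}^{n_0}\F_kE$, where $n_0$ is the maximal dimension of the cotangent bundle.
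\end{theorem}

\begin{remark}\label{rem:RCD}
The map $\pi$ is always bi-Lipschitz for the limit distance $\varrho$, with a constant depending only on $X$. If $X$ is $\RCD(K,N)$, then $\E$ is the Cheeger energy of $Y$ by \cite{GMS}, and $\varrho=\sfd_\E$. In that case the tangents are Euclidean half-spaces in the sense of \cite{BPS19}.
\end{remark}

The proof has three parts. We first establish a splitting theorem. We then choose coordinates in which the blow-up of $E$ is a Lipschitz supergraph in $\R^k\times Z$. Finally we prove that tangential traces converge, and deduce that $Z$ is a point.

\subsection{A splitting theorem}
\begin{proposition}\label{prop:split}
Let $X_i=X_{y_i,r_i}\to Y$ with $r_i\to0$. Let $\pi^i\to\pi$ in $\D$ be $\R^k$-valued maps such that
\begin{equation}\label{eq:par}
\int_{B_R(y_i)}\big(|G_{\pi^i}-I|+|\nabla G_{\pi^i}|+|\Delta\pi^i|+|\Hess\pi^i|\big)\d\mm_i\to0\qquad\text{for every }R.
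\end{equation}
Then there is an action $(\Phi_a)_{a\in\R^k}$ on $Y$, with generators $\partial_j:=\Gamma(\pi_j,\cdot)$, which preserves $\mu$, $\Gamma$ and $\sfd_\E$ and satisfies
\[
\pi\circ\Phi_a=\pi+a,\qquad\sfd_\E(\Phi_a(z),z)=|a|.
\]
Consequently, with $Z=\pi^{-1}(0)$, the map $(a,z)\mapsto\Phi_a(z)$ is a bi-Lipschitz identification of $\R^k\times Z$ with $Y$, under which $\mu=\Leb^k\otimes\mu_Z$ for some measure $\mu_Z$.
\end{proposition}

Here and below we use the cut-off $\theta_i=\beta(\tr G_{\pi^i}/2k)$. By \eqref{eq:par}, both $1-\theta_i$ and $\nabla\theta_i$ tend to zero in $L^1_\loc$.

\begin{proof}
By Lemma \ref{lem:divcurl}, $\Delta\pi=0$ and $G_\pi=I$. Fix $j$ and write $\partial=\partial_j$.

\textbf{Step 1.} We claim that
\begin{equation}\label{eq:comm}
\int_Y(\partial f\,\Delta g+\partial g\,\Delta f)\d\mu=0\qquad\text{for all }f,g\in D(\Delta).
\end{equation}
By density we may assume $f,g\in R_1(\Lip_c(Y))$, so that there are $f_i\to f$ and $g_i\to g$ in $\D$. Consider the stress-energy field
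\[
T(w;f,g)=\Gamma(w,f)\nabla g+\Gamma(w,g)\nabla f-\Gamma(f,g)\nabla w .
\]
By Lemma \ref{lem:div}, whenever a cut-off $\zeta$ makes its three terms admissible,
\begin{equation}\label{eq:T}
\dive(\zeta T)=T\cdot\nabla\zeta+\zeta\big(\Gamma(w,f)\Delta g+\Gamma(w,g)\Delta f-\Gamma(f,g)\Delta w+2\Hess w(f,g)\big).
\end{equation}
Let $\varphi\in\Lip_c(W)$, $s_i=|\nabla f_i|^2+|\nabla g_i|^2$ and $L=2^l$. Integrate \eqref{eq:T} over $X_i$, with $T_i=T(\pi^i_j;f_i,g_i)$ and $\zeta=\varphi\,\theta_i\,\beta(s_i/L)$. For fixed $L$, the terms containing $\nabla\theta_i$, $\Delta\pi^i_j$ or $\Hess\pi^i_j$ tend to zero. Moreover
\begin{equation}\label{eq:flux}
\theta_i\,|T_i\cdot\nabla\beta(s_i/L)|\le C|\nabla s_i|\,\chi_{\{L<s_i<2L\}} .
\end{equation}
The other terms converge by \eqref{eq:strong} and Lemma \ref{lem:divcurl}. Let $i\to\infty$ and then $l\to\infty$. By \eqref{eq:pigeon},
\[
\int_Y\big(T(\pi_j;f,g)\cdot\nabla\varphi+\varphi(\partial f\,\Delta g+\partial g\,\Delta f)\big)\d\mu=0 .
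\]
Since $T(\pi_j;f,g)\in L^1(Y)$, letting $\varphi\uparrow1$ proves \eqref{eq:comm}.

\textbf{Step 2.} The operator $\partial:W^{1,2}\to L^2$ is bounded. It is skew-symmetric because $\pi_j$ is harmonic. Thus \eqref{eq:comm} says that $\partial R_1=R_1\partial$. Hence $\partial$ restricts to a bounded skew-symmetric operator on each spectral subspace $\chi_{[0,l]}(-\Delta)L^2$. Its exponentials define a strongly continuous group $U_t$ of isometries of $L^2$ that commute with $\Delta$.

For $f\in W^{1,2}$, the curve $U_tf$ is the only $C^1$ curve in $L^2$, with values in $W^{1,2}$, that solves $\dot w=\partial w$ and $w_0=f$. Indeed, solutions have constant $L^2$ norm. The chain rule then gives $U_t\psi(f)=\psi(U_tf)$ for Lipschitz $\psi$ with $\psi(0)=0$, first for $\psi\in C^1$ and then by approximation. So $U_t$ preserves the order, all $L^p$ norms, and products of bounded functions.

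From $2\int h|\nabla f|^2\d\mu=2\E(hf,f)-\E(h,f^2)$ we get $|\nabla U_tf|^2=U_t|\nabla f|^2$ for $f\in\Lip_c(Y)$. Therefore $U_tf$ is Lipschitz. Also $\|U_tf-f\|_\infty\le|t|\|\nabla f\|_\infty$. For $f=(R-\sfd_\E(y,\cdot))_+$ this gives $U_t(f-|t|)_+\le f$, so $U_t$ preserves compactness of supports.

It follows that $U_t$ extends to an automorphism of the algebra $C_0(Y)$. Hence $U_tf=f\circ\Phi^j_t$ for a group of homeomorphisms $\Phi^j_t$. By the above they preserve $\mu$, $\Gamma$ and $\sfd_\E$, and move points by at most $|t|$. Localizing the equation $\dot w=\partial w$ gives $\pi\circ\Phi^j_t=\pi+te_j$. Since $\Phi^j_t$ preserves $\Gamma$, it commutes with every $\partial_l$, and then with $\Phi^l_s$ by uniqueness. This defines the action.

Finally, $t\mapsto\Phi_{ta}$ is generated by $\Gamma(a\cdot\pi,\cdot)$, so $\sfd_\E(\Phi_a(z),z)\le|a|$. Equality holds because $\pi$ is $1$-Lipschitz for $\sfd_\E$.
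\end{proof}

\subsection{Coordinates of maximal rank}\label{sub:rank}
Let $S_0=X$. For $k\ge1$, let $S_k$ be the $\Per_E$-essential union of the sets $\{\det G_u^*>0\}$, over all open $U$ and all $u\in\D(U)^k$. Up to null sets the $S_k$ decrease, and $S_k$ is null for $k>n_0$. Put $A_k=S_k\setminus S_{k+1}$.

Let $u\in\D(U)^k$, $f\in\D(U)$ and $v=(\Gamma(u_j,f))_j$. At a.e.\ point of $A_k\cap\{\det G_u^*>0\}$ the matrix $G^*_{(u,f)}$ is singular. By Theorem \ref{thm:GG}(ii), at a.e.\ such point
\begin{equation}\label{eq:span}
\Gamma(f,f)^*=(G_u^*)^{-1}v^*\cdot v^*,\qquad\partial_\nu f=(G_u^*)^{-1}v^*\cdot\partial_\nu u .
\end{equation}
Theorem \ref{thm:GG}(iii) then shows that $\partial_\nu u\ne0$ a.e.\ on this set. In the same way $\Per_E(A_0)=0$.

By Theorem \ref{thm:fine} and the theorems of Lusin and Egorov, almost all of $A_k$ is covered by countably many compact sets $D\subset A_k$, each with a map $u\in\D(U)^k$, $U\supset D$, such that:
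\begin{itemize}
\item[(D1)] $G^*_u$ and $\partial_\nu u$ are continuous on $D$, with $\det G_u^*>0$ and $\partial_\nu u\neq0$;
\item[(D2)] \eqref{eq:dens} holds at all points of $D$ with the same $\gamma$;
\item[(D3)] as $r\to0$, uniformly for $y\in D$,
\begin{gather*}
\fint_{B_r(y)}\big(|G_u-G_u^*(y)|+r|\nabla G_u|+r|\Hess u|\big)\d\mm\to0,\\
\fint_{B_r(y)}\min\big\{1,|G_u^*-G_u^*(y)|+|\partial_\nu u-\partial_\nu u(y)|\big\}\d\Per_E\to0 .
\end{gather*}
\end{itemize}
For the rest of the section we fix such a set $D$ and a $\Per_E$-density point $x\in D$ of it. We shall prove that $x\in\F_kE$. Composing $u$ with an invertible linear map, we may assume
\begin{equation}\label{eq:norm}
G_u^*(x)=I,\qquad\partial_\nu u(x)=\kappa e_k,\quad\kappa>0 .
\end{equation}
Constants may now depend on $D$ and $x$.

A \emph{blow-up near $x$} is a sequence $X_i=X_{y_i,r_i}$ with $y_i\in D$, $y_i\to x$ and $r_i\to0$. We put
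\[
\pi^i=\frac{u-u(y_i)}{r_i},\qquad P_i=\frac{r_i}{\mm(B_{r_i}(y_i))}\Per_E .
\]
The Gauss--Green formula holds on $X_i$ with the measure $P_i$. By (D3), the Poincar\'e inequality and local boundedness, the $\pi^i$ are locally uniformly bounded. Passing to a subsequence, we have $X_i\to Y$, $\pi^i\to\pi$ in $\D$, $\chi_E\to\chi_F$ strongly, $P_i\rightharpoonup P\ne0$, and $D\to D_\infty$ in the sense of Kuratowski. Condition \eqref{eq:par} holds, so $Y=\R^k\times Z$. Moreover
\begin{equation}\label{eq:meas}
\theta_i^*\to1\quad\text{and}\quad\partial_\nu u\to\kappa e_k\qquad\text{in $P_i$-measure on bounded sets.}
\end{equation}

\begin{lemma}\label{lem:graph}
In every blow-up near $x$ we have $F=\{(a,z):a_k>\tau(z)\}$ for a $C$-Lipschitz function $\tau:Z\to\R$. The measure $\kappa P$ is the lift of $\Leb^{k-1}\otimes\mu_Z$ to the graph $\partial F$, and $D_\infty\subset\partial F$.
\end{lemma}
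\begin{proof}
Apply Theorem \ref{thm:GG} to $\varphi\theta_i\nabla\pi^i_j$ and use \eqref{eq:meas}. In the limit,
\[
-\int_F\partial_j\varphi\d\mu=\kappa\,\delta_{jk}\int\varphi\d P\qquad\text{for all }\varphi\in\Lip_c(Y).
\]
So $\chi_F$ is independent of $a_1,\dots,a_{k-1}$ and nondecreasing in $a_k$. Thus $F=\{a_k>\tau(z)\}$ a.e., with $\tau:Z\to[-\infty,\infty]$, and $\kappa P$ is the lift of $\Leb^{k-1}\otimes\mu_Z$ over the set where $\tau$ is finite. This set has positive measure, since $P\ne0$.

The Poincar\'e inequality for $\chi_E$ passes to the limit: $\int_B|\chi_F-(\chi_F)_B|\d\mu\le CrP(CB)$ for all $\sfd_\E$-balls $B$ of radius $r$. Hence $h_T=\int_{-T}^T\chi_F\circ\Phi_{te_k}\d t$ satisfies
\[
\int_B|h_T-(h_T)_B|\d\mu\le Cr\int_\R P(\Phi_{te_k}(CB))\d t\le Cr\mu(B).
\]
So $h_T$ has a $C$-Lipschitz representative. Since $h_T-T$ is the truncation of $a_k-\tau(z)$ at $\pm T$, letting $T\to\infty$ shows that $\tau$ is finite and $C$-Lipschitz. By (D2), every ball centred on $D_\infty$ meets both $F$ and its complement in positive measure.
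\end{proof}

By Lemma \ref{lem:graph} we can fix $c\in(0,1)$ such that, in every blow-up near $x$, the set $F$ contains a ball of radius $5c$ whose centre is within $1/2$ of the base point. For $y\in D$, call $B_{cr}(p)$ an \emph{inner ball} for $(y,r)$ if $p\in B_r(y)$, $\sfd(p,D)\ge4cr$, and $E$ fills at least half of its measure.

\begin{lemma}\label{lem:chain}
There is $C_1$ such that the following holds whenever $y\in D$ and $r+\sfd(x,y)<1/C_1$. There is an inner ball for $(y,r)$. If $B$ is any such ball and $B'$ is an inner ball for $(y',2r)$, where $y'\in D\cap B_{12r}(y)$, then for all $v\in W^{1,1}(B_{C_1r}(y))$
\[
|v_B-v_{B'}|\le\frac{C_1r}{\mm(B_r(y))}\int_{\Omega(y,r)}|\nabla v|\d\mm,\qquad\Omega(y,r):=B_{C_1r}(y)\cap\{\sfd(\cdot,D)>r/C_1\}.
\]
\end{lemma}
\begin{proof}
Otherwise, counterexamples with $C_1=i\to\infty$ form a blow-up near $x$. Inner balls exist for large $i$ by the choice of $c$. The limits of $B$ and $B'$ meet $F$ and have positive distance from $D_\infty$. The open set $F$ is connected and disjoint from $D_\infty$. So the two limit balls are joined by a finite chain of overlapping balls, each at positive distance from $D_\infty$. Transfer this chain to $X_i$ and apply the Poincar\'e inequality on each ball. This gives the estimate with a constant independent of $i$, a contradiction.
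\end{proof}

\subsection{Convergence of tangential traces}
\begin{proposition}\label{prop:trace}
Consider a blow-up with $y_i=x$. Let $f_i\to f$ in $\D$, with $\partial_lf=0$ for $l=1,\dots,k$. Then for every $j<k$ we have $\Gamma(\pi^i_j,f_i)^*\to0$ in $P_i$-measure on bounded sets.
\end{proposition}
\begin{proof}
We work in $X_i$ and drop the index $i$ from $s=|\nabla f_i|^2$ and $v_l=\Gamma(\pi^i_l,f_i)$. By \eqref{eq:strong} these functions are bounded in $W^{1,1}_\loc$, and $v_l\to0$ in $L^1_\loc$. Fix $R>1$. We shall choose parameters $\Lambda,\eps,L$ in this order. The constants $C$ depend neither on them nor on $i$.

\textbf{Step 1.} Let $K$ be the set of $y\in D\cap B_R(x)$ such that $\fint_{B_\rho(y)}s\d\mm_i\le\Lambda$ for all $\rho\le1$. We claim that
\begin{equation}\label{eq:box}
P_i(D\cap B_R(x)\setminus K)\le C/\Lambda .
\end{equation}
This is the boxing argument of \cite{KKST}, and we may assume $\Lambda$ large. By the coarea formula there is $t\in(\Lambda/4,\Lambda/2)$ such that $H=\{s>t\}$ has perimeter at most $C/\Lambda$ in $B_{R+1}(x)$. Let $B=B_\rho(y)$ satisfy $s_B>\Lambda$. If $H$ fills less than half of $B$, the Poincar\'e inequality gives $\mm_i(B)/\rho\le C\Lambda^{-1}\int_B|\nabla s|\d\mm_i$. Otherwise enlarge $B$ until $H$ fills exactly half of it. This happens at a radius $\rho<1$, and then $\mm_i(B)/\rho\le C\Per_H(B)$. Vitali's covering lemma and (D2) give \eqref{eq:box}.

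For $L\ge\Lambda$ put $\hat v_l=\theta_i\beta(s/L)v_l$. For large $i$ we have $\hat v_j^*=v_j^*$ a.e.\ on $K$. Moreover $|\hat v_j^*|^2\le C\min\{s^*,L\}$ and $P_i(B_R(x)\setminus D)\to0$. Using \eqref{eq:box} at all levels above $\Lambda$, we obtain
\begin{equation}\label{eq:bad}
\limsup_{i\to\infty}\int_{B_R(x)\setminus K}(1+|\hat v_j^*|)\d P_i\le C\Lambda^{-1/2}.
\end{equation}

\textbf{Step 2.} For $y\in K$ and $\rho\le1$ choose an inner ball for $(y,\rho)$, and let $\alpha(y,\rho)$ be the average of $v_j$ over it. We claim that, given $\Lambda$ and $\eps$, there is $L$ such that for all large $i$, all $y\in K$ and all $\rho\le1$,
\begin{equation}\label{eq:mart}
\fint_{B_{20\rho}(y)}|v_j-\alpha(y,\rho)|\d\mm_i\le\eps,\qquad\Big|\int\psi\,\big(\hat v_j^*-\alpha(y,\rho)\big)\d P_i\Big|\le\eps\,\frac{\mm_i(B_\rho(y))}\rho .
\end{equation}
Here $\psi$ is any $1/\rho$-Lipschitz function that vanishes outside $B_{4\rho}(y)$ and satisfies $|\psi|\le1$.

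It suffices to check this along a subsequence of any given sequence $(y_i,\rho_i,\psi_i)$. Pass to the blow-up near $x$ with centres $y_i$ and radii $r_i\rho_i$, keeping the notation $\pi^i,\mm_i,P_i$ for it during this step. The functions $s,v_l,\theta_i$ are unchanged. By the definition of $K$, the functions $g_i=(f_i-f_i(y_i))/\rho_i$ subconverge in $\D$ to some $g$. By \eqref{H1}, $\int_{B_4(y_i)}(s+|\nabla s|)\d\mm_i\le C_\Lambda$, with $C_\Lambda$ independent of the sequence.

Each $v_l$ converges in $L^1_\loc$ to a constant $c_l$. If $\rho_i$ stays away from zero, this holds with $c_l=0$. If $\rho_i\to0$, then $g$ is harmonic, and the averages of $|\nabla g|^2$ over all balls centred at the base point are at most $\Lambda$. The function $\partial_lg$ is the $L^2_\loc$ limit of the harmonic functions $(g\circ\Phi_{te_l}-g)/t$, so it is harmonic. It is bounded by the mean value inequality, hence constant. In particular $\alpha(y_i,\rho_i)\to c_j$, and the first inequality in \eqref{eq:mart} follows.

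For the second, consider the admissible field
\[
b_i=\psi_i\big((\hat v_j-\theta_ic_j)\nabla\pi^i_k-(\hat v_k-\theta_ic_k)\nabla\pi^i_j\big).
\]
The Hessian of $g_i$ cancels from the main term of its divergence, since by \eqref{eq:Leib}
\[
\nabla v_j\cdot\nabla\pi^i_k-\nabla v_k\cdot\nabla\pi^i_j=\Hess\pi^i_j(g_i,\pi^i_k)-\Hess\pi^i_k(g_i,\pi^i_j).
\]
The terms containing $\nabla\beta(s/L)$ are bounded by $CL^{-1/2}|\nabla s|$. Also $|\hat v_l-\theta_ic_l|\le|v_l-c_l|+CL^{-1/2}s$. Together with \eqref{eq:par}, this gives $\limsup_i\|\dive b_i\|_{L^1}\le CC_\Lambda L^{-1/2}$. Theorem \ref{thm:GG} and \eqref{eq:meas} now yield
\[
\limsup_{i\to\infty}\ \kappa\Big|\int\psi_i(\hat v_j^*-c_j)\d P_i\Big|\le CC_\Lambda L^{-1/2}.
\]
This proves the claim if $L$ is large.

\textbf{Step 3.} Let $\Psi(t)=\sqrt{1+t^2}-1$, and let $\ell_\alpha$ be the affine function tangent to $\Psi$ at $\alpha$. Then $|\ell_\alpha(t)|\le\min\{1,|\alpha|\}(1+|t|)$, and
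\begin{equation}\label{eq:tangent}
\big|\ell_\alpha(t)-\ell_{\alpha'}(t)-(\Psi'(\alpha)-\Psi'(\alpha'))(t-\alpha)\big|\le|\alpha-\alpha'|^2 .
\end{equation}
For $n\ge0$ let $\rho_n=2^{-n}$, and let $N_n$ be a maximal $\rho_n$-separated subset of $K$. Choose nonnegative $C/\rho_n$-Lipschitz functions $\psi_{n,z}$, $z\in N_n$, vanishing outside $B_{4\rho_n}(z)$, whose sum is at most $1$ and equals $1$ on the $2\rho_n$-neighbourhood of $K$. Define $J_{-1}=0$ and
\[
J_n=\Big(1-\sum_{z\in N_n}\psi_{n,z}\Big)J_{n-1}+\sum_{z\in N_n}\psi_{n,z}\,\ell_{\alpha(z,\rho_n)}(\hat v_j^*).
\]
Then $|J_n|\le1+|\hat v_j^*|$. By the Lebesgue point property, $J_n\to\Psi(v_j^*)$ a.e.\ on $K$ as $n\to\infty$. Since $v_j\to0$ in $L^1_\loc$, we also have $J_0\to0$ uniformly as $i\to\infty$.

For $n\ge1$ the functions $\psi_{n-1,z'}$ sum to $1$ wherever some $\psi_{n,z}$ is nonzero. Hence
\[
J_n-J_{n-1}=\sum_{z\in N_n}\sum_{z'\in N_{n-1}}\psi_{n,z}\psi_{n-1,z'}\,(\ell_\alpha-\ell_{\alpha'})(\hat v_j^*),
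\]
where $\alpha=\alpha(z,\rho_n)$ and $\alpha'=\alpha(z',\rho_{n-1})$. For each $z$ only boundedly many $z'$ contribute, and they lie in $B_{12\rho_n}(z)$. For them $|\alpha-\alpha'|\le C\eps$, by the first inequality in \eqref{eq:mart}.

Let $0\le\varphi\le1$ be $1$-Lipschitz, equal to $1$ on $B_{R-1}(x)$ and to $0$ outside $B_R(x)$. By \eqref{eq:tangent}, \eqref{eq:mart} and Lemma \ref{lem:chain},
\[
\Big|\int\varphi\,\psi_{n,z}\psi_{n-1,z'}(\ell_\alpha-\ell_{\alpha'})(\hat v_j^*)\d P_i\Big|\le C\eps|\alpha-\alpha'|\frac{\mm_i(B_{\rho_n}(z))}{\rho_n}\le C\eps\int_{\Omega(z,\rho_n)}|\nabla v_j|\d\mm_i .
\]
On $\Omega(z,\rho_n)$ the distance from $D$ is comparable to $\rho_n$. These sets therefore have bounded overlap as both $n$ and $z$ vary. Summing, we get $|\int\varphi(J_n-J_0)\d P_i|\le C\eps$ for all $n$. Let $n\to\infty$ and then $i\to\infty$. By \eqref{eq:bad},
\[
\limsup_{i\to\infty}\int\varphi\min\{1,\Psi(v_j^*)\}\d P_i\le C\Lambda^{-1/2}+C\eps .
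\]
Since $\Lambda$, $\eps$ and $R$ are arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tan}}
Consider a blow-up with $y_i=x$. If $Z$ is a point, then $\pi$ is an isometry by Proposition \ref{prop:split}. In that case $F=\{\pi_k>0\}$, because the base point belongs to $D_\infty\subset\partial F$. So it suffices to show that $Z$ is a point.

Suppose it is not. Take a bounded, continuous, nonconstant function $h$ on $Y$ that is invariant under $\Phi$, and let $f=R_1h$. Then $f$ is invariant and nonconstant. Thus $\partial_lf=0$ for all $l$, and $s=|\nabla f|^2$ is a nonzero function of $z\in Z$ alone. By Lemma \ref{lem:graph} there are $\varphi\in\Lip_c(W)$, $\varphi\ge0$, and $\delta>0$ such that
\begin{equation}\label{eq:pos}
-\int_F\beta(s/L)\,s\,\partial_k\varphi\d\mu=\kappa\int\beta(s/L)\,s\,\varphi\d P\ge\delta\qquad\text{for all large }L.
\end{equation}
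Extend $h$ to $W$ and let $f_i=R^i_1h$, so that $f_i\to f$ in $\D$. Put $s_i=|\nabla f_i|^2$ and $v_l=\Gamma(\pi^i_l,f_i)$. For $L$ a power of $2$, consider the Rellich field
\[
b_i=\varphi\,\theta_i\,\beta(s_i/L)\,\big(s_i\nabla\pi^i_k-2v_k\nabla f_i\big).
\]
Its divergence is given by \eqref{eq:T}, since the bracket is $-T(\pi^i_k;f_i,f_i)$. The terms containing $\nabla\theta_i$, $\Delta\pi^i_k$ or $\Hess\pi^i_k$ tend to zero in $L^1$. So do those containing $v_k\Delta f_i$ or $v_k\Gamma(f_i,\varphi)$. By \eqref{eq:flux}, \eqref{eq:pigeon} and \eqref{eq:pos}, we can fix $L$ such that, along a subsequence,
\begin{equation}\label{eq:contr}
\liminf_{i\to\infty}\Big(-\int_E\dive b_i\d\mm_i\Big)\ge\frac\delta2 .
\end{equation}

On the other hand, Theorem \ref{thm:GG} gives
\[
-\int_E\dive b_i\d\mm_i=\int\varphi\,\theta_i^*\beta(s_i^*/L)\big(s_i^*\,\partial_\nu u_k-2v_k^*\,\partial_\nu f_i\big)\d P_i .
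\]
The integrand is uniformly bounded, and $P_i(\supp\varphi\setminus D)\to0$. On $D\cap\supp\varphi\cap\{s_i^*\le2L\}$, by \eqref{eq:span}, (D1) and \eqref{eq:norm}, the last bracket equals
\[
\kappa\Big(\sum_{j<k}(v_j^*)^2-(v_k^*)^2\Big)+o(1).
\]
By Proposition \ref{prop:trace}, the upper limit of the integral is at most zero. This contradicts \eqref{eq:contr}. Hence $x\in\F_kE$, and the theorem is proved.\qed

\section{Rectifiability of the reduced boundary}\label{sec:rect}
We can now prove the main theorem.

\begin{theorem}\label{thm:rect}
Let $X$ be a PI space satisfying \eqref{H1} and \eqref{H2}, and let $E\subset X$ have locally finite perimeter. There are Borel sets $\Sigma_k\subset\F_kE$, $1\le k\le n_0$, and a Borel function $\vartheta\ge0$ such that each $\Sigma_k$ is a countable union of bi-Lipschitz images of Borel subsets of $\R^{k-1}$, and
\[
\Per_E=\sum_{k=1}^{n_0}\vartheta\,\haus^{k-1}|_{\Sigma_k}.
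\]
\end{theorem}
\begin{proof}
It suffices to treat one of the sets $D\subset A_k$ of Subsection \ref{sub:rank}, with its map $u$.

\textbf{Step 1.} Let $x\in D$ be a density point, and let $M_x$ be a matrix such that $M_xu$ satisfies \eqref{eq:norm}. We showed that every blow-up of $M_xu$ at $x$ is $C$-bi-Lipschitz, with $C$ depending only on $X$, and maps $D_\infty$ into $\R^{k-1}\times\{0\}$. Let $M_x'$ consist of the first $k-1$ rows of $M_x$. Blowing up at the scales $\sfd(x,y)$, we see that
\[
(2C)^{-1}\sfd(x,y)\le|M_x'(u(y)-u(x))|\le|M_x(u(y)-u(x))|\le2C\sfd(x,y)
\]
for all $y\in D$ close enough to $x$. So there are a rational matrix $M$ and an integer $l$ such that
\[
(3C)^{-1}\sfd(x,y)\le|M(u(y)-u(x))|\le3C\sfd(x,y),\qquad|u(y)-u(x)|\le l\,\sfd(x,y)
\]
for all $y\in D\cap B_{1/l}(x)$. Group the points $x$ according to $(M,l)$, and split each group into countably many pieces of diameter less than $1/l$. On the closure of each piece $u$ is Lipschitz, and $Mu$ is a bi-Lipschitz map into $\R^{k-1}$. This proves rectifiability.

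\textbf{Step 2.} We show that $\Per_E\ll\haus^{k-1}$ on these pieces. As in the theory of metric currents \cite{AK}, we push forward to obtain BV functions on $\R^k$. Let $\varphi\in\Lip_c(U)$, and let $\xi$ be a smooth function with compact support in the cone of positive definite matrices. The fields $b_j=\varphi\,\xi(G_u)\sum_l(G_u^{-1})_{jl}\nabla u_l$ are admissible. For $\psi\in C^\infty_c(\R^k)$,
\[
\dive(\psi(u)b_j)=\varphi\,\xi(G_u)(\partial_j\psi)(u)+\psi(u)\dive b_j .
\]
Integrating over $X$, we see that the derivatives of $u_\#(\varphi\xi(G_u)\mm)$ are finite measures. This measure is therefore absolutely continuous. Since $\varphi$ and $\xi$ are arbitrary, $u_\#(\mm|_{\{\det G_u>0\}})\ll\Leb^k$.

Integrating over $E$ instead, Theorem \ref{thm:GG} shows that the density $w$ of $u_\#(\chi_E\varphi\xi(G_u)\mm)$ belongs to ${\rm BV}(\R^k)$, with
\[
D_jw=u_\#(\chi_E\dive b_j\,\mm)+u_\#\big(\varphi\,\xi(G^*_u)\,((G_u^*)^{-1}\partial_\nu u)_j\,\Per_E\big).
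\]
The first term is absolutely continuous, because $\dive b_j=0$ a.e.\ on $\{\det G_u=0\}$. The measure $Dw$ vanishes on $\haus^{k-1}$-null sets \cite[Lemma 3.76]{AFP}. For every $\haus^{k-1}$-null Borel set $N\subset\R^k$ we deduce
\[
\int_{u^{-1}(N)}\varphi\,\xi(G_u^*)\,(G_u^*)^{-1}\partial_\nu u\d\Per_E=0 .
\]
As $\varphi$ and $\xi$ are arbitrary, (D1) gives $\Per_E(D\cap u^{-1}(N))=0$. Since $u$ is Lipschitz on each piece, absolute continuity follows. The Radon--Nikodym theorem concludes the proof.
\end{proof}

\section{\texorpdfstring{$L^2$}{L2} Hessian bounds and constancy of the dimension}\label{sec:CZ}
We say that a PI space satisfies \eqref{CZ} if there is $C$ such that every $f\in D(\Delta)$ with $f,\Delta f\in L^\infty$ has $|\nabla f|^2\in W^{1,1}_\loc$ and
\begin{equation}\tag{CZ}\label{CZ}
\|\Hess f\|_{L^2}\le C\big(\|f\|_{L^2}+\|\Delta f\|_{L^2}\big).
\end{equation}
By Lemma \ref{lem:cut} below, elements of $\D(U)$ agree locally with such functions, so the Hessian is defined.

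\begin{theorem}\label{thm:CZ}
A PI space satisfying \eqref{CZ} satisfies \eqref{H1} and \eqref{H2}. Moreover there is an integer $n$ such that $\Per_E$ is concentrated on $\F_nE$ for every set $E$ of locally finite perimeter. Condition \eqref{CZ} with a uniform constant is stable under the convergence of Theorem \ref{thm:cpt}.
\end{theorem}

An $\RCD(K,N)$ space is PI by \cite{Ra}, and it satisfies \eqref{CZ} by \cite[Section 3.3]{G18}. In view of Remark \ref{rem:RCD}, we recover \cite[Theorems 3.2 and 4.1]{BPS19} and the constancy of the dimension proved in \cite{BPS21}. Here is an application with no pointwise or Kato bound on the curvature.

\begin{corollary}\label{cor:limits}
Let $N\ge2$, $0\le\gamma<N/(N-1)$ and $K\ge0$. Let $M_i$ be complete Riemannian $N$-manifolds with uniform PI constants, such that
\[
\int{\rm Ric}_-\,\varphi^2\le\gamma\int|\nabla\varphi|^2+K\int\varphi^2\qquad\text{for all }\varphi\in C^\infty_c(M_i).
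\]
On any pointed measured Gromov--Hausdorff limit of the $M_i$, with normalized volumes, the conclusion of Theorem \ref{thm:rect} holds with a single value of $k$, independent of $E$.
\end{corollary}
\begin{proof}
For $f\in C_c^\infty$, Bochner's formula and the assumption with $\varphi=|\nabla f|$ give
\[
\int|\nabla^2f|^2\le\int(\Delta f)^2+\gamma\int|\nabla|\nabla f||^2+K\int|\nabla f|^2 .
\]
Splitting off the trace of $\nabla^2f$ shows that $|\nabla|\nabla f||\le\sqrt{(N-1)/N}\,|\nabla^2f|+|\Delta f|/N$. So the middle term can be absorbed. Since $C_c^\infty$ is a core for $\Delta$, \eqref{CZ} holds with a uniform constant. Now apply Theorem \ref{thm:CZ}.
\end{proof}

The proof of Theorem \ref{thm:CZ} uses three lemmas. The first is related to the construction of cut-off functions by obstacle problems in \cite{GM}.

\begin{lemma}\label{lem:cut}
Let $X$ be a PI space and $r\le1$. Let $f\in\D(B_{2r}(x))$ satisfy $|f|\le r$ and $|\Delta f|\le1/r$. Then there is $\tilde f\in\D(X)$, supported in $B_{2r}(x)$ and equal to $f$ on $B_r(x)$, with $|\tilde f|\le r$ and $|\Delta\tilde f|\le C/r$.
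\end{lemma}
\begin{proof}
Assume $r=1$. Let $g$ be the product of $f$ with a Lipschitz cut-off equal to $1$ on $B_{4/3}(x)$ and to $0$ outside $B_{5/3}(x)$. For $M>2$, let $\tilde f$ minimize $\frac12\E(v,v)+M\|v-g\|_{L^1}$ over $v\in W^{1,2}$. Then $|\tilde f|\le1$ and $|\Delta\tilde f|\le M$. With $w=\tilde f-g$, we have $\Delta\tilde f=M\sign w$ on $\{w\ne0\}$.

Suppose that $B_{1/4}(y)$ does not meet $\{4/3\le\sfd(x,\cdot)\le5/3\}$. On this ball $w\Delta w\ge(M-1)|w|$, and in particular $|w|$ is subharmonic. Testing with $\psi^2w$ gives $(M-1)\int\psi^2|w|\le\int w^2|\nabla\psi|^2$. By the mean value inequality, $S(\rho)=\sup_{B_\rho(y)}|w|/(M\rho^2)$ satisfies $S(\rho)\le CS(2\rho)^2$ for $\rho\le1/8$. Since $S(1/4)\le32/M$, for large $M$ this forces $w(y)=0$. Thus $\tilde f=f$ on $B_1(x)$ and $\tilde f=0$ outside $B_{23/12}(x)$.
\end{proof}

\begin{lemma}\label{lem:L4}
If \eqref{CZ} holds and $f$ is as in Lemma \ref{lem:cut}, then
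\begin{equation}\label{eq:L4}
\fint_{B_r(x)}\Big(r^2|\Hess f|^2+|\nabla f|^4+\big(r|\nabla|\nabla f|^2|\big)^{4/3}\Big)\d\mm\le C .
\end{equation}
\end{lemma}
\begin{proof}
Replace $f$ by $\tilde f$ and put $s=|\nabla f|^2$. The first bound is \eqref{CZ}. Lemma \ref{lem:div} only uses $s\in W^{1,1}_\loc$, so we may apply it to $fs\beta^2(s/L)\nabla f$. This gives
\[
\int s^2\beta^2(s/L)\d\mm\le Cr\int s\,\beta(s/L)\big(|\Delta f|+|\Hess f|\big)\d\mm .
\]
The second bound follows by Cauchy--Schwarz and $L\to\infty$. Since resolvents of Lipschitz functions are dense in $W^{1,2}$, gradients of functions in $\D(X)$ generate the cotangent bundle. So \eqref{eq:Leib} gives $|\nabla s|\le2|\Hess f||\nabla f|$, and the third bound follows.
\end{proof}

The last lemma is a commutator estimate in the spirit of \cite{AT,BS}. Derivatives of the heat kernel on the diagonal are also used in \cite{BGHZ}.

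\begin{lemma}\label{lem:diag}
Assume \eqref{CZ} and let $q_t(x)=p_{2t}(x,x)$. If $u\in\D(X)$ has compact support, then
\[
\sup_{t\le1}\int|\Gamma(u,\log q_t)|\d\mm<\infty .
\]
\end{lemma}
\begin{proof}
Constants may depend on $u$. Write $\partial=\Gamma(u,\cdot)$ and $h=\Delta u$. Put $e_s(z)=\int|\nabla p_s(x,\cdot)|(z)\d\mm(x)$. Apply \eqref{eq:L4} and \eqref{eq:heat} on balls of radius $\sqrt s$, and use Minkowski's inequality. This gives $\|e_s\|_{L^4(\supp u)}\le Cs^{-1/2}$.

For $x,y\in X$ and $0<s<t$ let $f=p_s(x,\cdot)$ and $g=p_{t-s}(y,\cdot)$. Set
\[
F_1(s)=\int g\,\partial f\d\mm,\qquad F_2(s)=-\int f\,\partial g\d\mm=F_1(s)+\int hfg\d\mm .
\]
By \eqref{eq:L4}, we can integrate \eqref{eq:T} for $T(u;f,g)$ and remove the truncation. We obtain
\[
F_1'=Q-\int hg\Delta f\d\mm,\qquad F_2'=Q-\int hf\Delta g\d\mm,\qquad Q:=\int\big(2\Hess u(f,g)-h\Gamma(f,g)\big)\d\mm .
\]
We estimate these functions of $(x,y)$ in $L^1(\mm\otimes\mm)$. First,
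\[
\|Q\|_1\le\int(2|\Hess u|+|h|)\,e_s\,e_{t-s}\d\mm\le\frac C{\sqrt{s(t-s)}} .
\]
By \eqref{eq:heat}, $\|F_1'-Q\|_1\le C/t$ for $s\ge t/2$, and $\|F_2'-Q\|_1\le C/t$ for $s\le t/2$. Also $\|F_1-F_2\|_1\le C$. Locally in measure, $F_1(s)\to\partial_yp_t(x,y)$ as $s\to t$, and $F_2(s)\to-\partial_xp_t(x,y)$ as $s\to0$. Integrating in $s$ and using Fatou's lemma, we find that $H_t=\partial_xp_t+\partial_yp_t$ satisfies $\|H_t\|_1\le C$.

Finally $q_t(x)=\int p_t(x,y)^2\d\mm(y)$, so
\[
\partial q_t(x)=\int\big(2p_tH_t+h(y)p_t^2\big)\d\mm(y).
\]
Since $p_t(x,y)\le Cq_t(x)$ by \eqref{eq:heat}, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CZ}]
Lemma \ref{lem:L4} gives \eqref{H1} and \eqref{H2}.

\textbf{Step 1: constancy of the dimension.} If $x\in\F_kE$, then for each $\lambda\in(0,1)$ and all small $r$ the ratio $\mm(B_{\lambda r}(x))/\mm(B_r(x))$ lies between $\lambda^k/C$ and $C\lambda^k$. By \eqref{eq:heat}, the limit
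\[
d(x):=\lim_{t\to0}\frac{2\log q_t(x)}{\log(1/t)}
\]
exists and equals $k$. Thus $d$ is defined and integer valued $\Per_E$-a.e., for every $E$. By the coarea formula for a distance function, the same is true $\mm$-a.e.

Choose an integer $n$ such that $A=\{d=n\}$ has positive measure. Let $\xi\in C_c^\infty(\R)$ equal $1$ at $n$ and $0$ at the other integers. The continuous Sobolev functions $w_t=\xi(2\log q_t/\log(1/t))$ converge to $\chi_A$, both $\mm$-a.e.\ and $\Per_E$-a.e. By Lemmas \ref{lem:cut} and \ref{lem:diag},
\[
\int|b\cdot\nabla w_t|\d\mm\to0\qquad\text{for every admissible $b$ with compact support.}
\]
Hence $\int_A\dive b\d\mm=0$ for all such $b$. Lemma \ref{lem:detect} and the connectedness of $X$ give $\mm(X\setminus A)=0$.

Now apply Theorem \ref{thm:GG}(i) to $(1-w_t)\varphi\beta(|\nabla f|^2/L)\nabla f$, with $f\in\D(X)$ and $\varphi\in\Lip_c(X)$, and let $t\to0$. We find that $\partial_\nu f=0$ $\Per_E$-a.e.\ outside $A$. By Theorem \ref{thm:GG}(iii), $\Per_E(X\setminus A)=0$. So $\Per_E$ is concentrated on $\F_nE$.

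\textbf{Step 2: stability.} Let $f\in D(\Delta)$ on the limit space, with $f$ and $\Delta f$ bounded. Approximate $f-\Delta f$ strongly in $L^2$ by uniformly bounded functions on $X_i$, and apply $R_1^i$. This gives $f_i\to f$ in $\D$, with convergence of $\|f_i\|_2$ and $\|\Delta f_i\|_2$. Do the same for two more functions $g,h$ of this kind.

By \eqref{eq:L4}, $\Gamma(f_i,g_i)$ is bounded in $W^{1,4/3}_\loc$, so it converges strongly to $\Gamma(f,g)$. The Poincar\'e inequality passes to the limit, and \eqref{eq:conv} gives $\Gamma(f,g)\in W^{1,4/3}_\loc$. Passing to the limit in
\[
\int\varphi\,\nabla\Gamma(f_i,g_i)\cdot\nabla h_i\d\mm_i=-\int\Gamma(f_i,g_i)\big(\varphi\Delta h_i+\Gamma(\varphi,h_i)\big)\d\mm_i
\]
and in its permutations shows that $\Hess f_i(g_i,h_i)\to\Hess f(g,h)$ weakly.

By \eqref{eq:L4} and local boundedness, $(\fint_B|\nabla g_i|^4)^{1/4}\le C(\fint_{4B}|\nabla g_i|^2)^{1/2}+C$ on balls of radius at most $1$. Gehring's lemma \cite[Chapter 3]{BB} bounds $\nabla g_i$, and likewise $\nabla h_i$, in $L^p_\loc$ for some $p>4$. Let $H$ be a weak $L^2$ limit of $|\Hess f_i|$. Then $|\Hess f_i||\nabla g_i||\nabla h_i|\to H|\nabla g||\nabla h|$ weakly, so $|\Hess f(g,h)|\le H|\nabla g||\nabla h|$. By Lemma \ref{lem:cut} this means $|\Hess f|\le H$, and \eqref{CZ} follows.
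\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}
\begin{theorem}\label{thm:sharp}
In each of the following cases there are a PI space, which is a smooth weighted surface outside a closed null set, and a set of locally finite perimeter for which the conclusion of Theorem \ref{thm:rect} fails.
\begin{itemize}
\item[(a)] \eqref{H1} holds, and $|\Hess f|$ is locally in weak $L^1$ for every $f\in\D(U)$.
\item[(b)] $|\nabla f|^2\in W^{1,1}_\loc(U)$ for every $f\in\D(U)$, \eqref{H2} holds, and all $f,x,r$ as in \eqref{H1} satisfy
\begin{equation}\label{eq:weak}
\sup_{\lambda>0}\ \lambda\,\mm\big(B_r(x)\cap\{r|\nabla|\nabla f|^2|>\lambda\}\big)\le C\mm(B_r(x)).
\end{equation}
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:sharp}(a)}
We use the Grushin plane. This is $\R^2$ with the Lebesgue measure and the control distance of the orthonormal fields $V_1=\partial_x$ and $V_2=x\partial_y$. It is a PI space \cite{Je}, with $\Delta=V_1^2+V_2^2$.

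By \cite{RS}, if $\Delta f$ is bounded then $V_iV_jf\in L^p_\loc$ for all $p<\infty$, with local estimates. In particular $\nabla f$ is locally bounded. Dilations and vertical translations reduce \eqref{H1} to unit balls centred at points $(x_0,0)$. For $|x_0|\le10$ we use \cite{RS}. For $|x_0|>10$ we divide $y$ by $x_0$ and use elliptic estimates. So \eqref{H1} holds. Since $[V_1,V_2]=V_2/x$,
\[
|\Hess f|\le\sum_{i,j}|V_iV_jf|+C|\nabla f|/|x|,
\]
which is locally in weak $L^1$.

The perimeter of $E=\{x>0\}$ is the Lebesgue measure on $\{x=0\}$. At the points of this line the blow-up is the Grushin plane itself. It is homeomorphic to $\R^2$, while $\mm(B_r(0))=cr^3$. So these points belong to no $\F_kE$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}(b)}
We thicken a doubled binary tree into a translation surface. The underlying mechanism is that of Nelson's example \cite{Ne}: at a branch point, translations fail to commute with the Laplacian.

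\textbf{Step 1: the space.} Fix a small $\delta>0$. For each $j\ge0$ take $2^j$ flat cylinders of circumference $\delta2^{-j}$, with height coordinate $t\in[2^{-j-1},2^{-j}]$. For $j=0$ let $t\in[1/2,\infty)$ instead. Identify two antipodal points on the lower circle of each cylinder. Glue the two resulting loops to the upper circles of two cylinders of the next generation. The completion adds a Cantor set $\Sigma=\{t=0\}$. Glue two copies of this space along $\Sigma$, and extend $t$ as an odd function.

Each junction is a cone point of angle $4\pi$. After rescaling a junction of generation $j$ by $2^j$, there is a conformal coordinate $z$ in which $t={\rm Re}\,z^2+{\rm const}$ and the metric is $4|z|^2|dz|^2$. Replace this metric by the smooth one
\[
4w^2|dz|^2,\qquad w^2=|z|^2+\eta_j\,\beta(|z|^2/\eta_j),\qquad\eta_j=\delta^2(j+1)^{-2}.
\]
Let $X$ be the resulting space, with its area measure. The smoothed cones are uniformly bi-Lipschitz to the original ones, and $X$ is Ahlfors $2$-regular at bounded scales. The function $t$ is harmonic on $X$. Indeed the change of metric is conformal, and the fluxes through $\Sigma$ from the two sides cancel.

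For a cylinder $Q$ of generation $j\ge1$, let $T_Q$ be the closure of the union of $Q$ and its descendants. Let $\hat T_Q$ be the union of $T_Q$ and its mirror image. Summing the Poincar\'e inequalities for consecutive cylinders along the branches, as for trees in \cite{BBGS}, gives
\[
2^j\int_{T_Q}|f-f_Q|\d\mm+\int_{T_Q\cap\Sigma}|f-f_Q|\d\haus^1\le C\int_{T_Q}|\nabla f|\d\mm
\]
for Lipschitz $f$. The second term compares the two halves of $\hat T_Q$. This gives the Poincar\'e inequality on $\hat T_Q$, and hence $X$ is a PI space.

The set $E=\{t>0\}$ has finite nonzero perimeter, carried by $\Sigma$. By Ahlfors regularity only $\F_2E$ can be nonempty. But $\Sigma$ is bi-Lipschitz to an ultrametric space, so a subset of $\R$ that is bi-Lipschitz to a subset of $\Sigma$ is porous and has zero length. Thus the conclusion of Theorem \ref{thm:rect} fails.

\textbf{Step 2: decay.} For $f$ with bounded Laplacian put $e(Q)=\inf_{a,b\in\R}\sup_{\hat T_Q}|f-a-bt|$. If $\delta$ is small and $Q'$ is a child of $Q$, then
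\begin{equation}\label{eq:decay}
e(Q')\le\tfrac18e(Q)+C4^{-j}\|\Delta f\|_{L^\infty(\hat T_Q)} .
\end{equation}
Indeed, at the cost of the last term we may replace $f$ by the harmonic function with the same boundary values on $\hat T_Q$. By Fourier expansion, its oscillation on the middle circles of $Q$ and of the mirror image of $Q$ is at most $e(Q)/8$ when $\delta$ is small. Choose $a+bt$ with the same averages on these two circles, and apply the maximum principle between them.

\textbf{Step 3: the estimates.} Let $Q_0$ have generation $j_0$ and put $r=2^{-j_0}$. Suppose that $|f|\le r$ and $|\Delta f|\le1/r$ on $\hat T_{Q_0}$. Let $Q\subset\hat T_{Q_0}$ have generation $j=j_0+l$. By \eqref{eq:decay}, $e(Q)\le Cr4^{-l}$, and the corresponding slopes $b_Q$ are bounded.

Let $P_Q$ be the region between the middle circles of $Q$ and of its children. After rescaling by $2^j$, on a fixed neighbourhood of $P_Q$ we have
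\[
f=a+b_Qt+2^{-l}g,\qquad|g|+|\Delta g|\le C .
\]
In the coordinate $z$, the function $g$ is bounded in $W^{2,p}$ for every $p<\infty$, uniformly in $j$. Near the junction this gives
\begin{equation}\label{eq:g}
|\nabla g|\le Cw^{-1},\qquad|\Hess g|\le Cw^{-2}|D_z^2g|+Cw^{-3}.
\end{equation}
Away from it the usual elliptic estimates hold. Moreover $|\nabla t|\le1$, and $|\Hess t|\le C/\eta_j$ is supported in a set of area $C\eta_j^2$. The area element is $4w^2\d z$. Therefore
\[
\int_{P_Q}|\Hess f|\le C(\eta_j+2^{-l}),\qquad|\nabla|\nabla f|^2|\le C4^{-l}w^{-4}+h\quad\text{with}\quad\int_{P_Q}h\le C(\eta_j+2^{-l}),
\]
where the term $w^{-4}$ is present only near the junction. This term is uniformly bounded in weak $L^1$, and its integral is at most $C\log(j+2)$.

There are $2^{l+1}$ regions of generation $j_0+l$, each of size $2^{-l}r$, and $\sum_j\eta_j<\infty$. Summing over these disjoint regions gives the bound \eqref{eq:weak} on their union. It also shows that $|\Hess f|$ and $|\nabla|\nabla f|^2|$ are integrable there.

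To see that $|\nabla f|^2$ is Sobolev across $\Sigma$, replace it by the constant $b_Q^2$ on $\hat T_Q$ for every $Q$ of generation $j_0+l$, interpolating on the middle parts of $Q$ and of its mirror image. On those parts $||\nabla f|^2-b_Q^2|\le C2^{-l}$. Hence the modified functions converge to $|\nabla f|^2$ in $W^{1,1}$ as $l\to\infty$.

Finally, consider a ball whose radius is small compared with its distance from $\Sigma$. After rescaling, it either has bounded geometry or lies in a smoothed cone with another value of $\eta$. In the second case \eqref{eq:g} applies to $f$ itself and gives \eqref{eq:weak}. Any ball $B_r(x)$ is covered by boundedly many sets of size comparable to $r$, of the two kinds just treated, whose enlargements lie in $B_{2r}(x)$. This completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{A02} L. Ambrosio, \emph{Fine properties of sets of finite perimeter in doubling metric measure spaces}, Set-Valued Anal. 10 (2002).
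\bibitem{ABS} L. Ambrosio, E. Bru\`e, D. Semola, \emph{Rigidity of the 1-Bakry--\'Emery inequality and sets of finite perimeter in RCD spaces}, Geom. Funct. Anal. 29 (2019).
\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
\bibitem{AK} L. Ambrosio, B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000).
\bibitem{AT} L. Ambrosio, D. Trevisan, \emph{Well-posedness of Lagrangian flows and continuity equations in metric measure spaces}, Anal. PDE 7 (2014).
\bibitem{ABP} G. Antonelli, C. Brena, E. Pasqualetto, \emph{The Rank-One Theorem on RCD spaces}, arXiv:2204.04921.
\bibitem{Bate} D. Bate, \emph{Characterising rectifiable metric spaces using tangent spaces}, Invent. Math. 230 (2022).
\bibitem{BM} M. Biroli, U. Mosco, \emph{A Saint-Venant type principle for Dirichlet forms on discontinuous media}, Ann. Mat. Pura Appl. 169 (1995).
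\bibitem{BB} A. Bj\"orn, J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, European Mathematical Society, 2011.
\bibitem{BBGS} A. Bj\"orn, J. Bj\"orn, J. T. Gill, N. Shanmugalingam, \emph{Geometric analysis on Cantor sets and trees}, J. Reine Angew. Math. 725 (2017).
\bibitem{BBL} A. Bj\"orn, J. Bj\"orn, P. Lahti, \emph{Removable sets for Newtonian Sobolev spaces and a characterization of $p$-path almost open sets}, arXiv:2105.09012.
\bibitem{BRRT} M. Braun, C. Rigoni, C. Rose, D. Tewodrose, \emph{Doubling, Poincar\'e and Gromov--Hausdorff precompactness for tamed spaces}, arXiv:2610.11478.
\bibitem{BGHZ} C. Brena, N. Gigli, S. Honda, X. Zhu, \emph{Weakly non-collapsed RCD spaces are strongly non-collapsed}, arXiv:2110.02420.
\bibitem{BPS19} E. Bru\`e, E. Pasqualetto, D. Semola, \emph{Rectifiability of the reduced boundary for sets of finite perimeter over $\RCD(K,N)$ spaces}, arXiv:1909.00381.
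\bibitem{BPS21} E. Bru\`e, E. Pasqualetto, D. Semola, \emph{Constancy of the dimension in codimension one and locality of the unit normal on $\RCD(K,N)$ spaces}, arXiv:2109.12585.
\bibitem{BS} E. Bru\`e, D. Semola, \emph{Constancy of the dimension for $\RCD(K,N)$ spaces via regularity of Lagrangian flows}, Comm. Pure Appl. Math. 73 (2020).
\bibitem{CMT1} G. Carron, I. Mondello, D. Tewodrose, \emph{Limits of manifolds with a Kato bound on the Ricci curvature}, arXiv:2102.05940.
\bibitem{CMT2} G. Carron, I. Mondello, D. Tewodrose, \emph{Kato meets Bakry--\'Emery}, arXiv:2305.07428.
\bibitem{Ch99} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999).
\bibitem{DG55} E. De Giorgi, \emph{Nuovi teoremi relativi alle misure $(r-1)$-dimensionali in uno spazio ad $r$ dimensioni}, Ricerche Mat. 4 (1955).
\bibitem{Deng} Q. Deng, \emph{H\"older continuity of tangent cones in $\RCD(K,N)$ spaces and applications to non-branching}, arXiv:2009.07956.
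\bibitem{G13} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.
\bibitem{G18} N. Gigli, \emph{Nonsmooth differential geometry: an approach tailored for spaces with Ricci curvature bounded from below}, Mem. Amer. Math. Soc. 251 (2018).
\bibitem{GMS} N. Gigli, A. Mondino, G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. 111 (2015).
\bibitem{GM} N. Gigli, S. Mosconi, \emph{The abstract Lewy--Stampacchia inequality and applications}, J. Math. Pures Appl. 104 (2015).
\bibitem{HKST} J. Heinonen, P. Koskela, N. Shanmugalingam, J. Tyson, \emph{Sobolev spaces on metric measure spaces}, Cambridge University Press, 2015.
\bibitem{Je} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986).
\bibitem{Keith} S. Keith, \emph{Modulus and the Poincar\'e inequality on metric measure spaces}, Math. Z. 245 (2003).
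\bibitem{KKST} J. Kinnunen, R. Korte, N. Shanmugalingam, H. Tuominen, \emph{Lebesgue points and capacities via the boxing inequality in metric spaces}, Indiana Univ. Math. J. 57 (2008).
\bibitem{KZ} P. Koskela, Y. Zhou, \emph{Geometry and analysis of Dirichlet forms}, Adv. Math. 231 (2012).
\bibitem{Li} S. Li, \emph{The measure contraction property and rectifiability}, arXiv:2610.39083.
\bibitem{Mi} M. Miranda Jr., \emph{Functions of bounded variation on ``good'' metric spaces}, J. Math. Pures Appl. 82 (2003).
\bibitem{Ne} E. Nelson, \emph{Analytic vectors}, Ann. of Math. 70 (1959).
\bibitem{Ra} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. Partial Differential Equations 44 (2012).
\bibitem{RS} L. P. Rothschild, E. M. Stein, \emph{Hypoelliptic differential operators and nilpotent groups}, Acta Math. 137 (1976).
\bibitem{St} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces II, III}, Osaka J. Math. 32 (1995); J. Math. Pures Appl. 75 (1996).
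\end{thebibliography}
\end{document}
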